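\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\vph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\chipcf}{\chi_{\mathrm{pcf}}}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{theorem}[lem]{Theorem}

\begin{document}
\title{Proper Conflict-free Coloring with\\ Asymptotically Optimal Local List Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a proper \emph{conflict-free} coloring of a graph, each nonempty neighborhood contains a vertex whose color is not repeated in that neighborhood. Kashima, \v{S}krekovski, and Xu conjectured that such a coloring can be chosen from lists whenever each vertex $v$ has $d(v)+O(1)$ colors in its list. A greedy algorithm needs $2d(v)+1$. We prove the conjecture asymptotically: lists of size $d(v)+o(d(v))$ suffice in every graph. The error term depends only on the degree of $v$, and nothing is assumed about the minimum or maximum degree. More generally, for each fixed $h$, lists of size $hd(v)+o(d(v))$ suffice to obtain $h$ unrepeated colors in every neighborhood of size at least $h$, and the coefficient $h$ is best possible.

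We also show, by a short deterministic argument, that lists of size $\lfloor 3d(v)/2\rfloor+2$ always suffice. In particular, every graph of maximum degree $\Delta$ has a proper conflict-free coloring with $\lfloor 3\Delta/2\rfloor+2$ colors. The best previous bound valid for all $\Delta\ge3$ was $2\Delta-1$.
\end{abstract}

\section{Introduction}

Conflict-free coloring originates in work of Even, Lotker, Ron, and Smorodinsky~\cite{ELRS} on assigning frequencies to base stations, and Pach and Tardos~\cite{PT} developed it for general graphs and hypergraphs. We study the version for proper colorings, which is due to Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a, and Sot\'ak~\cite{FLRS}. All graphs are finite and simple, and $d(v)$ and $N(v)$ denote the degree and the open neighborhood of $v$. A color is \emph{unique} for $v$ if exactly one neighbor of $v$ has that color. A proper coloring is \emph{conflict-free} if every non-isolated vertex has a unique color, and $\chipcf(G)$ is the least number of colors in such a coloring of $G$.

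A central question is whether this extra requirement costs anything beyond the greedy bound for proper coloring. Caro, Petru\v{s}evski, and \v{S}krekovski predicted that it does not.

\begin{conj}[\cite{CPS}]\label{conj:CPS}
If $G$ is connected and has maximum degree $\Delta\ge3$, then $\chipcf(G)\le\Delta+1$.
\end{conj}

Cho, Choi, Kwon, and Park~\cite{CCKP} proved the bound $2\Delta-1$ for all $\Delta\ge 3$. For large $\Delta$, Cranston and Liu~\cite{CL} obtained $1.656\Delta$, even for list-coloring. Without lists, Liu and Reed~\cite{LR} then reached $(1+o(1))\Delta$, and Chuet, Dai, Ouyang, and Pirot~\cite{CDOP} reached $\Delta+O(\log\Delta)$.

The greedy bound for proper coloring is really a local statement. Suppose that each vertex $v$ has a list $L(v)$ of colors, and call a coloring $\vph$ an \emph{$L$-coloring} if $\vph(v)\in L(v)$ for all $v$. A proper $L$-coloring exists whenever $|L(v)|\ge d(v)+1$ for all $v$. Kashima, \v{S}krekovski, and Xu conjectured that this too survives, up to an additive constant.

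\begin{conj}[\cite{KSX}]\label{conj:KSX}
There is a constant $k$ such that every graph has a proper conflict-free $L$-coloring whenever $|L(v)|\ge d(v)+k$ for every vertex $v$.
\end{conj}

Conjecture~\ref{conj:KSX} holds for graphs of bounded degeneracy, with $k$ depending on the degeneracy~\cite{KSXdeg}. Small values of $k$ are known for several classes of sparse graphs~\cite{KSX,KSXsparse,LYS,WZ}. For arbitrary graphs, the greedy algorithm of~\cite{CL} works with lists of size $2d(v)+1$. To our knowledge, no smaller coefficient was known.

Bounds in terms of $\Delta$ do not help here, because a vertex may have far more neighbors than there are colors in all of their lists. For example, take the nodes of a complete binary tree of depth $d$, and join each internal node to all leaves below it. Each leaf has degree $d$. The unique color of the root is missing from the leaves of one of its two subtrees, so by induction the leaves use at least $d+1$ colors. Thus the conflict-free conditions can consume nearly all of a common list of size $d+k$, before properness is considered at all.

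Our main result is that Conjecture~\ref{conj:KSX} holds asymptotically. We prove it for a stronger notion, studied in~\cite{CCKP,CDOP}. A proper coloring is \emph{$h$-conflict-free} if every vertex $v$ has at least $\min\{h,d(v)\}$ unique colors.

\begin{theorem}\label{thm:main}
For each positive integer $h$ there is a constant $C$ with the following property. If $G$ is a graph and
\[
|L(v)|\ge h\,d(v)+C\,\frac{d(v)+1}{(\log(d(v)+2))^{1/4}}\qquad\text{for every }v\in V(G),
\]
then $G$ has a proper $h$-conflict-free $L$-coloring. In particular, lists of size $d(v)+o(d(v))$ suffice for a proper conflict-free coloring.
\end{theorem}

The coefficient $h$ is optimal for every $h$, even when all lists are equal: Dai, Ouyang, and Pirot~\cite{DOP} constructed graphs of arbitrarily large maximum degree $\Delta$ that need $h\Delta+1$ colors. The matching upper bound $(h+o(1))\Delta$ was proved without lists in~\cite{CDOP}, and Theorem~\ref{thm:main} extends it to lists.

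Probabilistic results on local list sizes often require all degrees to be at least polylogarithmic in $\Delta$; see~\cite{BDLP,DJKP}. The reason is that an event at a vertex of small degree is not unlikely enough to be avoided together with all events that depend on it. Theorem~\ref{thm:main} has no such hypothesis. We color the vertices roughly in order of decreasing degree, and we allow a vertex to harm a few neighbors of much smaller degree. The main new idea is to keep these harmed vertices far apart, in a distance that depends on the current scale of degrees. The harm then cannot accumulate, however many scales the graph has.

Our second result is explicit and is the more useful one when degrees are small.

\begin{theorem}\label{thm:greedy}
If $G$ is a graph and $|L(v)|\ge\lfloor 3d(v)/2\rfloor+2$ for every $v\in V(G)$, then $G$ has a proper conflict-free $L$-coloring, and one can be found in polynomial time.
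\end{theorem}

\begin{cor}\label{cor:greedy}
Every graph $G$ of maximum degree $\Delta$ satisfies $\chipcf(G)\le\lfloor3\Delta/2\rfloor+2$.
\end{cor}

Equality holds for $C_5$. Corollary~\ref{cor:greedy} improves the bounds toward Conjecture~\ref{conj:CPS} tabulated in~\cite{LYS} whenever $7\le\Delta<28000$. The same bound was proved in~\cite{DOP} for the weaker notion of odd coloring, by a recoloring argument. As in that proof, we use the fact that a neighborhood in which almost every color repeats contains few colors. We do not prove the exact form of either conjecture; our proof of Theorem~\ref{thm:main} needs its spare colors.

In Section~\ref{sec:main} we describe the coloring procedure and prove Theorem~\ref{thm:main}, assuming two lemmas that supply its random choices. Those lemmas are proved in Section~\ref{sec:prob}. Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy} and can be read independently.

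\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The greedy algorithm of~\cite{CL}, adapted from~\cite{PT}, protects the first color used in each neighborhood from being used there again. So each neighbor $u$ of a vertex $v$ forbids two colors for $v$: its own color and its protected color. We must save one of these for almost every $u$. As in~\cite{CDOP}, we save the first if $u$ is colored after $v$. If $u$ has many neighbors with lists not much smaller than its own, then random choices on them give $u$ a unique color, and they save the second. In the remaining case, with few exceptions, $u$ has a much larger list than $v$, so its color rarely lies in $L(v)$. (Choosing a color that lies in few neighboring lists also appears in~\cite{KSX}, for subdivided graphs.)

\subsection{Scales and Rounds}

Fix $h$, and let $s_0$ be a sufficiently large power of $4$. Logarithms are natural. We write $o(1)$ for a quantity that tends to $0$ as $s_0\to\infty$, uniformly over all graphs, vertices, and rounds. Let
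\[
\eps(s):=(\log s)^{-1/4},\qquad \lambda(s):=(\log s)^{100},\qquad r(s):=\log\log s,
\]
and let $K(s)$ be the least power of $2$ with odd exponent that is at least $2h/\eps(s)^2$. For $s\ge\sqrt{s_0}$, the function $\eps(s)s$ is increasing, $\lambda(s)/(\eps(s)s)$ is decreasing, and $\lambda(s)<s$.

The \emph{scale} $s_v$ of a vertex $v$ is the least power of $4$ that is at least $\max\{d(v),s_0\}$. Let $\eps_v:=\eps(s_v)$ and $c_v:=s_v/K(s_v)$. Then $c_v=s_v^{1-o(1)}\ge\sqrt{s_0}$, and $c_v$ is a power of $2$ but not of $4$. By taking $C$ large and discarding colors, we may assume that
\[
|L(v)|=h\,d(v)+\lceil4\eps_vs_v\rceil\le 2hs_v .
\]

Each vertex will be either \emph{free} or \emph{guarded}. Let $t_v:=s_v$ if $v$ is free, and $t_v:=c_v$ if $v$ is guarded. A neighbor $u$ of $v$ is \emph{early for $v$} if $t_u\ge c_v$, and is \emph{late for $v$} otherwise.

\begin{lem}\label{lem:types}
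The types can be chosen so that each vertex $v$ is free if and only if at least $\eps_vs_v$ of its neighbors are early for $v$.
\end{lem}

\begin{proof}
Start with all vertices free. While some free vertex $v$ has fewer than $\eps_vs_v$ early neighbors, make it guarded. No value $t_u$ ever increases, so no vertex ever gains an early neighbor.
\end{proof}

Fix such types. There is a \emph{round} for each power of two $D$ with $\min_v c_v\le D\le\max_v s_v$, and the rounds are taken in decreasing order. Round $D$ colors the set $V_D:=\{v:t_v=D\}$. Each $v\in V_D$ has $D\le s_v\le D^{1+o(1)}$.

A vertex $v$ is \emph{tiny} in round $D$ if $s_v\le\lambda(D)$. Let $G_D$ be the subgraph induced by these vertices. They are all colored in later rounds, and their neighbors in $V_D$ are early for them. Note that $G_D\subseteq G_{D'}$ when $D\le D'$. Since $G_D$ has maximum degree at most $\lambda(D)$,
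\begin{equation}\label{eq:ball}
\text{each ball of radius $r(D)$ in $G_D$ has at most $\lambda(D)^{r(D)+1}=D^{o(1)}$ vertices.}
\end{equation}
A vertex $x$ is \emph{active} in round $D$ if $D\ge c_x$ and $x$ is not tiny in round $D$. So the rounds $D\ge c_x$ consist of those in which $x$ is tiny, followed by those in which it is active. The latter have $\log D<s_x^{0.01}$, and hence
\begin{equation}\label{eq:active}
\text{$x$ is active in at most $2s_x^{0.01}$ rounds.}
\end{equation}

Let $B(x)$ be the set of vertices of $G_{t_x}$ within distance $r(t_x)$, in $G_{t_x}$, of $N(x)\cap V(G_{t_x})$. Let $S(x):=N(x)\cup\bigcup_{v\in B(x)}N(v)$.

\begin{lem}\label{lem:sizes}
For every $x$, both $B(x)$ and $S(x)$ have size at most $s_x^{1+o(1)}$. Each $w\in V_D$ lies in $S(x)$ for at most $D^{1+o(1)}$ vertices $x$ that are active in round $D$.
\end{lem}

\begin{proof}
The first statement follows from~\eqref{eq:ball}, as $t_x\le s_x$. If $x$ is active in round $D$, then $t_x\le s_x\le D^2$. So if $w\in S(x)$, there is a walk from $w$ to $x$ with at most $r(D^2)+1$ internal vertices, each of degree at most $\lambda(D^2)$. At most $d(w)D^{o(1)}$ such walks start at $w$.
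\end{proof}

\subsection{The Invariants}

Each round $D$ is divided into \emph{steps}, and each step colors a set $Y\subseteq V_D$ all at once. As the coloring $\vph$ grows, we declare some unique colors of each vertex $v$ to be \emph{guards} of $v$. A guard is never withdrawn.

Consider a step of round $D$ and a free vertex $v$ that is tiny in this round. Let $A(v)$ consist of $L(v)$ and the colors used on $N(v)$ before the step. So $|A(v)|\le3hs_v$. A \emph{source} of the step is a subset of $Y$ of size $1$ or $2$. A source $\{x\}\subseteq N(v)$ \emph{marks} $v$ if $\vph(x)\in A(v)$, and a source $\{x,y\}\subseteq N(v)$ of size $2$ \emph{marks} $v$ if $\vph(x)=\vph(y)$. No other vertices are marked in this step. After every step the following will hold.

\begin{itemize}
\item[(I1)] The partial $L$-coloring $\vph$ is proper, and each guard of a vertex is unique for that vertex. A guarded vertex with $m$ colored neighbors has exactly $\min\{h,m\}$ guards. A free vertex $v$ has no guards until round $c_v$ is over, and has exactly $h$ from then on.
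\item[(I2)] For every $s$, each source marks at most $s^3$ vertices of scale $s$.
\item[(I3)] If a source of round $D$ marks $v$, then no other source of the same or an earlier step marks a vertex within distance $r(D)$ of $v$ in $G_D$. In particular, each vertex is marked by at most one source.
\end{itemize}

We need two more definitions for a free vertex $v$. First, a neighbor $u$ is \emph{expensive} for $v$ if $v$ is late for $u$. In this case $t_u\ge c_u>s_v=t_v$, so $u$ is colored in an earlier round than $v$.

Second, let $s:=s_v$, let $b:=\lfloor\eps(c_v)c_v\rfloor$, and let $\theta:=1-1/b$. Note that $s/b=O_h((\log s)^{3/4})$. List the early neighbors of $v$ in the order they are colored, using a fixed order within each step. Let $U_i$ be the number of colors that appear exactly once on the first $i$ of them. The \emph{score} of $v$ at this point is
\begin{equation}\label{eq:score}
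Z_i:=\theta^{s-i}U_i-\theta^s\sum_{j=0}^{i-1}\max\{1-j/b,0\}.
\end{equation}
Since $|U_{i+1}-U_i|\le1$ and $U_i\le s$, we have
\begin{equation}\label{eq:increment}
|Z_{i+1}-Z_i|\le2+s/b=s^{o(1)}.
\end{equation}

Every round will satisfy the following, for each vertex $x$ that is active in it.

\begin{itemize}
\item[(R1)] At most $s_x^{0.85}$ sources of the round mark a vertex of $B(x)$.
\item[(R2)] If $x$ is free and the round colors $n$ of its expensive neighbors, then at most $\eps_xn+s_x^{0.85}$ of them get a color in $L(x)$.
\item[(R3)] If $x$ is free, then its score decreases by at most $s_x^{0.85}$ from the start of the round to the end.
\end{itemize}

\begin{lem}\label{lem:free}
Let $v$ be free. Suppose that \textup{(I3)} holds and that all completed rounds satisfy \textup{(R1)--(R3)}.
\begin{itemize}
\item[(a)] At the start of round $t_v$, at most $2\eps_vs_v$ expensive neighbors of $v$ have a color in $L(v)$.
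\item[(b)] At the end of round $c_v$, the vertex $v$ has at least $h$ unique colors.
\end{itemize}
\end{lem}

\begin{proof}
Let $s:=s_v$. In the rounds where $v$ is tiny, each neighbor that gets a color in $L(v)$ forms a source that marks $v$. So there is at most one such neighbor. By (R2) and~\eqref{eq:active}, the number in (a) is at most $1+\eps_vs+2s^{0.86}\le2\eps_vs$.

For (b), suppose that $i$ neighbors of $v$ are colored in the rounds where $v$ is tiny. If one of them repeats the color of an earlier one, then it is the last element of a source that marks $v$. This happens at most once, so $U_i\ge i-2$ and $Z_i\ge\theta^s(U_i-i)\ge-2$. At the end of round $c_v$, the colored neighbors of $v$ are exactly its $n$ early neighbors, where $n\ge\eps_vs\ge b$. By (R3) and~\eqref{eq:active}, we have $Z_n\ge-2-2s^{0.86}$. Hence
\[
U_n\ge\theta^{s-n}U_n\ge\theta^sb/2-2-2s^{0.86}.
\]
Since $\theta^s\ge e^{-2s/b}=s^{-o(1)}$ and $b=s^{1-o(1)}$, the right side is at least $h$.
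\end{proof}

\subsection{One Step}

Suppose that we are about to color $Y\subseteq V_D$. In this subsection, ``tiny'' and ``active'' refer to round $D$. A tiny free vertex is \emph{closed} if it is within distance $r(D)$ in $G_D$ of a vertex that has already been marked. For each $x\in Y$, form $L'(x)$ from $L(x)$ by deleting
\begin{itemize}
\item[(L1)] the colors of the colored neighbors of $x$;
\item[(L2)] the guards of all neighbors of $x$;
\item[(L3)] each color that, for some $s$, lies in $A(v)$ for more than $s^3$ tiny free neighbors $v$ of $x$ of scale $s$;
\item[(L4)] all colors in $A(v)$, for each closed neighbor $v$ of $x$.
\end{itemize}
Define a graph $F$ on $Y$ by joining distinct vertices $x$ and $y$ if any of the following holds:
\begin{itemize}
\item[(F1)] $xy\in E(G)$;
\item[(F2)] they have a common guarded neighbor $u$ with $g$ guards, where $g+|N(u)\cap Y|\le h+1$;
\item[(F3)] for some $s$, they have more than $s^3$ common tiny free neighbors of scale $s$;
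\item[(F4)] they have a common closed neighbor.
\end{itemize}

Any proper $L'$-coloring of $F$ keeps $\vph$ proper and keeps all existing guards unique. It also preserves (I2). It marks no closed vertex, so (I3) can fail only for two sources of the current step.

Call the step \emph{ready} if (I1)--(I3) hold before it, all earlier rounds satisfy (R1)--(R3), and the steps already taken in round $D$ together satisfy (R1). Our key lemma says that in a ready step every vertex has many choices.

\begin{lem}\label{lem:slack}
In a ready step, $|L'(x)|-d_F(x)\ge\eps_xs_x$ for every $x\in Y$.
\end{lem}

\begin{proof}
Let $s:=s_x$. Count one \emph{loss} for each color deleted from $L(x)$ and for each edge of $F$ at $x$. It suffices to show that there are at most $h\,d(x)+3\eps_xs$ losses. We first charge at most $h$ losses to each neighbor $u$ of $x$. There are four kinds of neighbors.
\begin{enumerate}
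\item If $u$ is guarded, we charge to $u$ its guards and the edges it creates in (F2). If it has $g$ guards, then it creates at most $h-g$ edges at $x$.
\item If $u$ is free and $x$ is late for $u$, we charge to $u$ its $h$ guards.
\item If $u$ is free and not tiny, and $x$ is early for $u$, then $u$ has no guards yet. We charge to $u$ the loss it causes in (L1) or (F1), if any.
\item If $u$ is free and tiny, then it has no guards, is uncolored, and is not in $Y$. Suppose that $x$ has $n$ such neighbors of scale $s'$. This scale causes at most $3hs'n/(s')^3$ losses in (L3) and at most $s'n/(s')^3$ in (F3). The sum is at most $n$, so we charge at most one loss to each of these neighbors.
\end{enumerate}

The uncharged losses in (L1) and (F1) come from neighbors $u$ of the first two kinds with $t_u\ge D$. If $x$ is guarded, then $D=c_x$, so these neighbors are early for $x$. By Lemma~\ref{lem:types}, there are fewer than $\eps_xs$ of them. Suppose instead that $x$ is free, so $D$ is a power of $4$. If $u$ is guarded, then $c_u=t_u\ge D$, and so $c_u>D$ because $c_u$ is not a power of $4$. Thus all the neighbors in question are expensive for $x$. They were colored in earlier rounds, and by Lemma~\ref{lem:free}(a) they cause at most $2\eps_xs$ losses.

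It remains to bound the losses in (L4) and (F4). Each closed neighbor of $x$ is within distance $r(D)$ in $G_D$ of a marked vertex of $B(x)$. We count the sources that have marked a vertex of $B(x)$. By (R1) and~\eqref{eq:active}, at most $2s^{0.86}$ of them come from rounds in which $x$ is active.

We claim that at most one comes from all the rounds in which $x$ is tiny. Suppose there are two, and let $D'$ be the round of the later one. Then $x\in V(G_{D'})$ and $G_D\subseteq G_{D'}$. So any two vertices of $B(x)$ are within distance $2r(D)+2$ in $G_{D'}$, by a walk through $x$. Also $\lambda(D')\ge s\ge D$, which gives
\[
r(D')=\tfrac1{100}\log\lambda(D')\ge\tfrac1{100}\log D\ge2r(D)+2.
\]
This contradicts (I3) and proves the claim.

By (I2), each source marks at most $2\lambda(D)^3$ vertices of $G_D$. Hence, by~\eqref{eq:ball}, the vertex $x$ has at most $s^{0.86+o(1)}$ closed neighbors. Each causes at most $4h\lambda(D)$ losses in (L4) and (F4). The total is $s^{0.86+o(1)}\le\eps_xs$, as required.
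\end{proof}

The next two lemmas are proved in Section~\ref{sec:prob}. The first selects a sparse part of $V_D$ that provides guards for the large neighborhoods. The second colors the rest of $V_D$.

\begin{lem}\label{lem:sparse}
For each round $D$ there is a set $W\subseteq V_D$ such that
\begin{itemize}
\item[(a)] every vertex with more than $\sqrt D$ neighbors in $V_D$ has at least $h$ neighbors in $W$, and
\item[(b)] $|W\cap S(x)|\le s_x^{0.8}$ for every active vertex $x$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:batch}
Consider a ready step of round $D$ in which each guarded vertex with fewer than $h$ guards has at most $\sqrt D$ neighbors in $Y$. There is a proper $L'$-coloring of $F$ after which
\begin{itemize}
\item[(a)] each guarded vertex with $m$ colored neighbors has at least $\min\{h,m\}$ unique colors;
\item[(b)] no two distinct sources of this step mark vertices within distance $r(D)$ of each other in $G_D$;
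\item[(c)] for each active vertex $x$, this step by itself satisfies \textup{(R1)--(R3)} with $s_x^{0.8}$ in place of $s_x^{0.85}$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty coloring satisfies (I1)--(I3). Suppose that they hold at the start of round $D$, and that all earlier rounds satisfy (R1)--(R3).

Take $W$ from Lemma~\ref{lem:sparse}, and color each $w\in W$ in a step of its own. The source $\{w\}$ can mark a vertex of $B(x)$ only if $w\in S(x)$, so these steps together satisfy (R1). By Lemma~\ref{lem:slack}, the list $L'(w)$ is nonempty, and we give $w$ any color in it. Each guarded neighbor of $w$ with fewer than $h$ guards takes $\vph(w)$ as a new guard. This color is unique for that neighbor, since all earlier colors on its neighborhood are guards. The step has only one source, so (I1)--(I3) are preserved and the next step is ready.

Now let $Y:=V_D\setminus W$. By Lemma~\ref{lem:sparse}(a) and (I1), the hypothesis of Lemma~\ref{lem:batch} holds, and we color $Y$ as in that lemma. By (a) we can give each guarded vertex the required number of guards, and by (b) we preserve (I3).

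Let $x$ be active. The set $W$ contributes at most $s_x^{0.8}$ to each of the counts in (R1) and (R2). If $x$ is free, then $W$ lowers its score by at most $s_x^{0.8+o(1)}$, by~\eqref{eq:increment}. Together with Lemma~\ref{lem:batch}(c), this shows that round $D$ satisfies (R1)--(R3). Finally, each free vertex $v$ with $c_v=D$ has at least $h$ unique colors by Lemma~\ref{lem:free}(b), and we declare $h$ of them to be guards.

Thus every round can be completed. After the last one, (I1) says that $\vph$ is a proper $h$-conflict-free $L$-coloring of $G$.
\end{proof}

\section{Probabilistic Estimates}\label{sec:prob}

In this section we prove Lemmas~\ref{lem:sparse} and~\ref{lem:batch}. We use the Chernoff bound and Azuma's inequality; see~\cite{AS}. The latter says that a submartingale with at most $n$ increments, each of absolute value at most $a$, ends more than $t$ below its initial value with probability at most $\exp(-t^2/(2na^2))$.

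We also use the Lopsided Local Lemma~\cite{ES,AS}. Suppose that each event $E$ in a finite family has a number $z_E\in[0,1)$ and a set $\Gamma(E)$ of other events of the family. Suppose that the probability of $E$, conditioned on the failure of any set of events outside $\Gamma(E)\cup\{E\}$, is at most $z_E\prod_{E'\in\Gamma(E)}(1-z_{E'})$. Then with positive probability no event of the family occurs. The idea of applying this to a uniformly random proper coloring comes from Bernshteyn~\cite{Ber}, and was used for odd coloring in~\cite{DOP}. The following form is convenient.

\begin{lem}\label{lem:LLL}
Let $(X_w)_{w\in Y}$ be random variables on a finite probability space, and let $0<\eta\le1$. Consider a finite family of events. Suppose that each event $E$ is determined by the variables in a nonempty \emph{scope} $\sigma(E)\subseteq Y$, and has probability at most $p(E)$ conditioned on any values of the variables outside $\sigma(E)$. Call $z_E:=p(E)e^{\eta|\sigma(E)|}$ its \emph{weight}. If for each $w\in Y$ the events whose scope contains $w$ have total weight at most $\eta/2$, then with positive probability none of the events occurs.
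\end{lem}

\begin{proof}
Let $\Gamma(E)$ consist of the other events whose scope meets $\sigma(E)$. All weights are at most $1/2$, so
\[
z_E\prod_{E'\in\Gamma(E)}(1-z_{E'})\ge z_E\exp\Big(-2\sum_{E'\in\Gamma(E)}z_{E'}\Big)\ge z_Ee^{-\eta|\sigma(E)|}=p(E).
\]
The events outside $\Gamma(E)\cup\{E\}$ are determined by the variables outside $\sigma(E)$, so the Lopsided Local Lemma applies.
\end{proof}

Fix a round $D$, and let $\eta:=D^{-0.9}$. In both applications the variables are indexed by vertices of $V_D$. It suffices to show that the total weight at each of them is at most $D^{-1+o(1)}$. Any event below whose scope is empty cannot occur, and we discard it.

For an active vertex $x$, call an event \emph{negligible at $x$} if its scope lies in $S(x)$ and $p(E)\le\exp(-s_x^{0.2})$. Since $D\ge c_x=s_x^{1-o(1)}$, Lemma~\ref{lem:sizes} gives $\eta|\sigma(E)|\le s_x^{0.1+o(1)}$. Since $s_x>(\log D)^{100}$, the weight of such an event is at most $\exp(-s_x^{0.2}/2)\le D^{-3}$. We will use at most three such events for each $x$. By Lemma~\ref{lem:sizes}, their total weight at each vertex of $V_D$ is at most $D^{-2+o(1)}$.

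\subsection{Proof of Lemma~\ref{lem:sparse}}

Put each vertex of $V_D$ into $W$ independently with probability $D^{-1/3}$.

For each vertex with more than $\sqrt D$ neighbors in $V_D$, fix $\lceil\sqrt D\rceil$ of them. These form the scope of the event that fewer than $h$ of them lie in $W$. By the Chernoff bound, its probability is at most $\exp(-D^{1/6}/8)$, so its weight is at most $D^{-3}$. Each $w\in V_D$ is in at most $d(w)\le D^{1+o(1)}$ of these scopes.

For each active vertex $x$, consider the event that $|W\cap S(x)|>s_x^{0.8}$, with scope $S(x)\cap V_D$. The mean $\mu$ of $|W\cap S(x)|$ is at most $s_x^{1+o(1)}D^{-1/3}\le s_x^{2/3+o(1)}$. With $j:=\lceil s_x^{0.8}\rceil$, the event has probability at most $(e\mu/j)^j\le e^{-j}$. So it is negligible at $x$. Now Lemma~\ref{lem:LLL} gives the desired set $W$. \qed

\subsection{Proof of Lemma~\ref{lem:batch}}

By Lemma~\ref{lem:slack}, the graph $F$ has a proper $L'$-coloring. Choose one uniformly at random. Given the colors of all other vertices, the color of $x\in Y$ is uniform on a set of size at least $\eps_xs_x$. By averaging, for every color $\alpha$ and every $X\subseteq Y\setminus\{x\}$,
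\begin{equation}\label{eq:spread}
\Pr\big[\vph(x)=\alpha \bigm| \vph|_X\big]\le\frac1{\eps_xs_x}\le\frac1\beta,\qquad\text{where }\beta:=\eps(D)D=D^{1-o(1)}.
\end{equation}
Each estimate below uses only~\eqref{eq:spread}, so it remains valid after conditioning on the colors outside the scope of the event. We define five kinds of bad events. Avoiding the first kind gives (a), avoiding the second gives (b), and avoiding the other three gives (c).

\medskip\noindent\emph{Guarded vertices.}
Let $u$ be guarded, with $g$ guards and with $n$ neighbors in $Y$. If $g=h$, then (a) holds for $u$ by (L2). So let $g<h$. Then $u$ has exactly $g$ previously colored neighbors, and no vertex of $N(u)\cap Y$ uses their colors. If $g+n\le h+1$, then (a) holds by (F2).

If $g+n\ge h+2$, the bad event is that fewer than $h-g$ colors appear exactly once on $N(u)\cap Y$, and this set is its scope. When it occurs, at least $n-h+g+1\ge3$ of these $n$ vertices share their color with another of them. So, in a fixed order, at least $\rho:=\lceil(n-h+g+1)/2\rceil\ge2$ of them repeat an earlier color. Since $n\le2\rho+h$, the probability is at most
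\[
2^n(n/\beta)^\rho\le2^h(4n/\beta)^\rho .
\]
If $\rho\le4$, this is $O_h(\beta^{-2})$. If $\rho\ge5$, it is at most $D^{-5/2+o(1)}$, because $n\le\sqrt D$. So the weight is at most $D^{-2+o(1)}$. Each vertex of $Y$ lies in at most $D^{1+o(1)}$ of these scopes.

\medskip\noindent\emph{Nearby marks.}
A \emph{trial} is a pair $(v,T)$, where $v$ is tiny and free and $T\subseteq N(v)$ is a source of this step. It \emph{succeeds} if $T$ marks $v$. Call a set of trials \emph{separated} if it can be ordered as $(v_1,T_1),\dots,(v_j,T_j)$ so that each $T_i$ contains a vertex $x_i\notin T_1\cup\dots\cup T_{i-1}$. The colors on $(T_1\cup\dots\cup T_i)\setminus\{x_i\}$ determine the outcomes of the first $i-1$ trials. Given these colors, at most $3h\lambda(D)$ colors for $x_i$ make the $i$th trial succeed. So by~\eqref{eq:spread},
\begin{equation}\label{eq:trials}
\text{$j$ separated trials all succeed with probability at most $q^j$, where $q:=3h\lambda(D)/\beta$.}
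\end{equation}

Take any two trials $(v_1,T_1)$ and $(v_2,T_2)$ such that $T_1\ne T_2$ and $v_1,v_2$ are within distance $r(D)$ in $G_D$. The bad event is that both succeed, and its scope is $T_1\cup T_2$. These two trials are separated, so the weight is at most $e^{4\eta}q^2=D^{-2+o(1)}$. A vertex $w\in Y$ lies in the sources of at most $d(w)\lambda(D)$ trials. By~\eqref{eq:ball}, each trial is paired with at most $D^{o(1)}$ others. So $w$ lies in at most $D^{1+o(1)}$ of these scopes.

\medskip
For the remaining events, let $x$ be active and let $s:=s_x$. Each has scope $S(x)\cap Y$, and we show that each is negligible at $x$.

\medskip\noindent\emph{Many sources.}
The bad event is that more than $s^{0.8}$ sources of this step mark a vertex of $B(x)$. Let $j:=\lceil s^{0.3}\rceil$. A union of fewer than $j$ sources contains at most $4j^2<s^{0.8}$ sources. So if the event occurs, we can greedily choose $j$ separated successful trials $(v,T)$ with $v\in B(x)$. The number $M$ of all trials with $v\in B(x)$ is at most $|B(x)|\lambda(t_x)^2\le s^{1+o(1)}$. Since $q$ is decreasing in $D$ and $D\ge c_x$, we have $q\le s^{-1+o(1)}$. By~\eqref{eq:trials}, the probability is at most
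\[
\binom Mjq^j\le\Big(\frac{eMq}{j}\Big)^j\le e^{-j}.
\]

\medskip\noindent\emph{Expensive neighbors.}
Let $x$ be free, with $n$ expensive neighbors in $Y$. The bad event is that more than $\eps_xn+s^{0.8}$ of them get a color in $L(x)$. Reveal their colors one at a time. Each such neighbor $u$ has $s<c_u=s_u/K(s_u)$. So the conditional probability that $\vph(u)\in L(x)$ is at most
\[
\frac{2hs}{\eps_us_u}\le\frac{2h}{\eps_uK(s_u)}\le\eps_u\le\eps_x .
\]
By Azuma's inequality, the event has probability at most $\exp(-s^{0.6}/2)$.

\medskip\noindent\emph{The score.}
Let $x$ be free. The bad event is that its score decreases by more than $s^{0.8}$ in this step. Use the notation of~\eqref{eq:score} for $x$, and reveal the colors of $N(x)\cap Y$ in the order fixed there. Each of these neighbors $u$ is early for $x$ and has $s_u\ge D\ge c_x$, so $\eps_us_u\ge b$.

Suppose that the colors of the first $i$ early neighbors are known. By~\eqref{eq:spread}, the next one takes one of the $U_i$ unique colors with probability at most $U_i/b$. It takes a color not yet seen with probability at least $\max\{1-i/b,0\}$. Hence the conditional expectation of $U_{i+1}$ is at least $\theta U_i+\max\{1-i/b,0\}$. Multiplying by $\theta^{s-i-1}$, which is at least $\theta^s$, shows that the score is a submartingale. By~\eqref{eq:increment} and Azuma's inequality, the event has probability at most $\exp(-s^{0.6-o(1)})$.

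\medskip
In total, the weight at each vertex of $Y$ is at most $D^{-1+o(1)}\le\eta/2$. By Lemma~\ref{lem:LLL}, some proper $L'$-coloring of $F$ avoids all the bad events. \qed

\section{An Explicit Bound}\label{sec:greedy}

To prove Theorem~\ref{thm:greedy}, we build one color class at a time. Cheilaris, Smorodinsky, and Sulovsk\'y~\cite{CSS} used this order for conflict-free list-coloring of hypergraphs. Its advantage is that a unique color stays unique once its class is complete. The additional idea here is to give priority to vertices that already have a unique color.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
There is one \emph{stage} for each color, and the stages are taken in any order. A vertex is \emph{satisfied} in a stage if the color of some earlier stage is unique for it. It is \emph{preferred} in a stage if it is satisfied and has issued no veto (defined next) in an earlier stage. In the stage of color $\alpha$, we examine the uncolored vertices $v$ with $\alpha\in L(v)$ one at a time, starting with the preferred ones. We give $v$ the color $\alpha$ unless one of the following holds.
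\begin{itemize}
\item[(i)] A neighbor of $v$ has color $\alpha$.
\item[(ii)] Condition (i) fails, but $v$ is the only uncolored neighbor of an unsatisfied vertex $x$, and another neighbor of $x$ has color $\alpha$. In this case each such $x$ issues a \emph{veto} against $v$.
\end{itemize}
This takes polynomial time and gives a proper partial $L$-coloring.

After a vertex $x$ issues a veto, at most one of its neighbors is uncolored, so it never issues another. Moreover, $x$ is never preferred, since it is unsatisfied up to and including the stage of its veto.

We claim that every vertex is colored. Suppose that $v$ is not, so each color of $L(v)$ was refused to $v$. Let $p$ be the number of neighbors of $v$ that are preferred in some stage. By the previous paragraph, at most $d(v)-p$ colors were refused by (ii). If a color was refused by (i) while $v$ was preferred, then it was given to a neighbor examined before $v$, and that neighbor was preferred too. So there are at most $p$ such colors.

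Let $k$ be the number of colors refused by (i) while $v$ was not preferred. All of them appear on $N(v)$, and we show that at most two appear only once. After the first stage whose color appears only once on $N(v)$, the vertex $v$ is satisfied. If it has issued no veto by then, it is preferred in all later stages. Otherwise it has at most one uncolored neighbor, so at most one further color appears on $N(v)$. Therefore $2k-2\le d(v)$, and
\[
|L(v)|\le(d(v)-p)+p+k\le d(v)+\lfloor d(v)/2\rfloor+1 .
\]
This contradicts the hypothesis and proves the claim.

Finally, let $x$ be a non-isolated vertex, and let $v$ be its last neighbor to be colored, say with $\alpha$. If $x$ is satisfied in that stage, then it has a unique color. Otherwise, since (ii) did not apply to $v$, the color $\alpha$ is unique for $x$.
\end{proof}

\end{document}
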